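# Equivalence and Minimax Choice of Tapered Regression Models for Order-of-Addition Experiments

Claude

*Autonomous unpublished manuscript*

Order-of-addition (OofA) experiments with $m$ components are often analysed by the pairwise ordering (PWO) model, or by a tapered version in which effects decay with distance. Piepho and Williams showed that the taper $m-h$ reproduces the PWO predictions and suggested that other tapers would add little. This paper determines all tapers that reproduce these predictions. Under any other decaying taper, and with any design, the PWO model can miss the best order even with error-free data. The PWO model explains at least the fraction $6(m-1)/\{m(m+1)\}$ of the variance of every response with a decaying taper, and this bound is attained for each $m$. The best guarantee available from a single decaying taper is asymptotically $\{96/(7m)\}^{1/2}$, attained by a geometric taper. The best available from any linear model of the same size is asymptotically $4/\log m$.

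## 1. Introduction

In an OofA experiment, $m\ge3$ components are applied one after another, and the aim is to find out which of the $m!$ orders performs best. Let $q_c$ denote the position of component $c$. A widely used family of models has linear predictor

$$\eta=\beta_0+\sum_{c<d}\beta_{cd}\,\operatorname{sgn}(q_d-q_c)\,z(|q_d-q_c|),\tag{1}$$

where the taper $z$ is a known function on $\{1,\dots,m-1\}$. The constant taper $z_0\equiv1$ gives the PWO model of Van Nostrand (1995). Peng et al. (2019) introduced the tapered (*t*PWO) model, with examples $z(h)=1/h$ and $z(h)=\theta^{h-1}$. They allow all tapers with $z(1)\ge\dots\ge z(m-1)\ge0$ and $z(1)>0$, up to scale. We call these *admissible*.

Peng et al. (2019) also found the eigenvalues of the moment matrix of the full design for a given taper. Mee (2024) related the PWO model to models based on positions. The closest earlier result is the theorem of Piepho and Williams (2021, Appendix B), according to which $z(h)=m-h$ and $z_0$ give the same predictions. Those authors took this as an indication that tapering in general offers little gain. We know of no converse to their theorem, and of no bound on the discrepancy for other tapers.

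Here we supply both, and then ask which model should be fitted when the taper is unknown. Section 2 describes the results and Section 3 considers their practical consequences. Formal statements and proofs are in the appendices.

## 2. Regression models

### *2.1 Tapers that are equivalent to the PWO model*

On any design for which the PWO model is estimable, model (1) is estimable and gives the PWO predictions of all $m!$ orders, for all data, if and only if

$$z(h)=a+bh,\qquad a\neq0,\qquad 2a+bm\ne0\tag{2}$$

(Theorem 2). The case of Piepho and Williams is $(a,b)=(m,-1)$. For an admissible taper, (2) is necessary even if we ask only that the PWO model select a best order from error-free data. With the full design, however, the selected order is never worse than average (Theorem 3).

### *2.2 A criterion for judging how well one model approximates another*

Let $M(z)$ be the space of predictors (1), regarded as functions on all orders. Means, variances and projections refer to the uniform distribution on the orders. For a linear model $W$ containing the constants, with orthogonal projector $P_W$, put

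$$R^2(\eta,W)=\frac{\operatorname{var}(P_W\eta)}{\operatorname{var}(\eta)},\qquad R(W)=\inf R^2(\eta,W).$$

The infimum is over all non-constant $\eta\in M(z^*)$ and all admissible $z^*$. The projection $P_W\eta$ is the error-free fit from the full design. No design or estimator can give a predictor in $W$ that is closer to $\eta$.

Write $Z(k)=\sum_{h\le k}z(h)$ and $r_z(i)=Z(m-i)-Z(i-1)$ for $i=1,\dots,m$. Define

$$\langle z,z^*\rangle_1=\frac{r_z^Tr_{z^*}}m,\qquad \langle z,z^*\rangle_2=\sum_{h=1}^{m-1}(m-h)z(h)z^*(h)-\langle z,z^*\rangle_1,\tag{3}$$

and $\rho_j(z,z^*)=\langle z,z^*\rangle_j/(\|z\|_j\|z^*\|_j)$, where $\|z\|_j^2=\langle z,z\rangle_j$. The canonical correlations between two *t*PWO models take only the values $|\rho_1|$ and $|\rho_2|$. For $\eta\in M(z^*)$, the fraction $R^2(\eta,M(z))$ ranges exactly over the interval between $\rho_1^2$ and $\rho_2^2$ (Theorem 1).

### *2.3 The PWO model and its minimax alternatives*

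For every $m$, the guarantee of the PWO model is

$$R(M(z_0))=\kappa_m=\frac{6(m-1)}{m(m+1)}\tag{4}$$

(Theorem 4). It is attained when only adjacent components affect each other. As $m\to\infty$, a well-chosen taper does better:

$$\sup_{z\text{ admissible}}R(M(z))=\sqrt{\frac{96}{7m}}+O(1/m).\tag{5}$$

The geometric taper with $\theta=1-\{24/(7m)\}^{1/2}$ attains (5), and it is asymptotically the only taper that does (Theorem 5). Finally, over all linear models with no more parameters than (1),

$$\sup_W R(W)=\frac{4+o(1)}{\log m}\tag{6}$$

(Theorem 6).

### *2.4 Examples*

Table 1 compares $z(h)=1/h$ with the PWO model. For $m=4$ and $m=5$ the two models nearly coincide, in line with the similar fits that Piepho and Williams (2021) obtained for two drug experiments of these sizes.

Table 1. Squared canonical correlations between the PWO model and the *t*PWO model with $z(h)=1/h$, and the bound (4)

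| $m$ | 4 | 5 | 6 | 10 | 20 | 50 |
|---|---|---|---|---|---|---|
| $\rho_1^2$ | 0.997 | 0.993 | 0.989 | 0.976 | 0.958 | 0.939 |
| $\rho_2^2$ | 0.985 | 0.967 | 0.948 | 0.877 | 0.747 | 0.549 |
| $\kappa_m$ | 0.900 | 0.800 | 0.714 | 0.491 | 0.271 | 0.115 |

The agreement disappears as $m$ grows. From (3), $\|z_0\|_2^2\sim m^2/6$, and for $z(h)=1/h$ we have $\langle z,z_0\rangle_2\sim m\log m$ and $\|z\|_2^2\sim\pi^2m/6$. For $z(h)=\theta^{h-1}$ with fixed $0<\theta<1$, the last two quantities are asymptotic to $m/(1-\theta)$ and $m/(1-\theta^2)$. Hence, respectively,

$$\rho_2^2\sim\frac{36\log^2m}{\pi^2m}\qquad\text{and}\qquad\rho_2^2\sim\frac{6(1+\theta)}{(1-\theta)m}.$$

Both tapers of Peng et al. (2019) thus generate responses of which the PWO model explains a vanishing fraction.

## 3. Discussion

### *3.1 Model selection*

The suggestion that tapering adds little is supported by (4) for small $m$, but it is false for large $m$. Model averaging, which Piepho and Williams (2021) recommend, has limits as well. An average of predictions from $K$ fixed *t*PWO models lies in the sum of their spaces. By Theorem 6, guaranteeing a fixed fraction of the variance requires $K$ to be at least of order $\log m$.

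### *3.2 Implications for design generation*

The tapers (2) give reparameterizations of one model. They therefore rank designs identically under D-optimality and under any criterion based on prediction variances, and a compound criterion of this kind needs only one of them.

Our bounds concern approximation error when all pairs share one taper. A fractional design adds aliasing, and noise adds estimation error; neither is assessed here. Results (2) and (4) are exact for every $m$. Results (5) and (6) are asymptotic, and we have not determined these two optima for each finite $m$.

## Appendix A: Canonical correlations between tapered models

For skew-symmetric $m\times m$ matrices, let $\langle F,G\rangle=\sum_{i<j}F_{ij}G_{ij}$, and let $r_F$ be the vector of row sums of $F$. Put

$$F^{(1)}_{ij}=\{r_F(i)-r_F(j)\}/m,\qquad F^{(2)}=F-F^{(1)}.$$

These are the orthogonal projections onto the *gradient* matrices $(\phi_i-\phi_j)$ and the *cyclic* matrices, which have zero row sums. The two spaces have dimensions $d_1=m-1$ and $d_2=(m-1)(m-2)/2$. This decomposition is well known (Jiang et al. 2011; Vershik and Tsilevich 2016). Write $\langle F,G\rangle_j=\langle F^{(j)},G^{(j)}\rangle$, and define $\|F\|_j$ and $\rho_j(F,G)$ accordingly.

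We identify a taper $z$ with the matrix having entry $z(j-i)$ for $i<j$. Its row sums are $r_z$, and the inner products agree with (3). Moreover,

$$r_z(m+1-i)=-r_z(i),\qquad r_z(i)-r_z(i+1)=u(i):=z(i)+z(m-i).\tag{A1}$$

Since $r_{z_0}(i)=m+1-2i$, the parts of $z_0$ are the tapers

$$z_0^{(1)}(h)=2h/m,\qquad z_0^{(2)}(h)=1-2h/m.\tag{A2}$$

A taper that is a gradient satisfies $z(h)=hz(1)$, by telescoping. Thus $z^{(2)}=0$ exactly when $z$ is a multiple of $h$. An admissible taper is not such a multiple and has $r_z(1)>0$, so both of its parts are nonzero.

For an order $q$, let $F^q_{cd}=F_{q_cq_d}$. For a skew-symmetric coefficient matrix $B$, let $\eta_{B,F}(q)=\langle B,F^q\rangle$. This function has mean zero. Let $M(F)$ be the span of these functions and the constants. The decomposition commutes with permutations, so

$$\eta_{B,F}=\eta_{B^{(1)},F^{(1)}}+\eta_{B^{(2)},F^{(2)}}.\tag{A3}$$

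Identity (A4) below is a standard type of calculation. For a single taper it is Theorem 2 of Peng et al. (2019), and a related covariance formula appears in Fang and Röllin (2015).

***Theorem 1***: *For skew-symmetric $B,C,F,G$,*

$$E(\eta_{C,F}\,\eta_{B,G})=\sum_{j=1}^2\langle C,B\rangle_j\langle F,G\rangle_j/d_j.\tag{A4}$$

*Suppose both parts of $F$ and of $G$ are nonzero. Then both models have dimension $1+m(m-1)/2$, and their canonical correlations are $|\rho_j(F,G)|$ with multiplicities $d_j$. The projection of $\eta_{B,G}$ onto $M(F)$ is $\eta_{C,F}$, where*

$$C=a_1B^{(1)}+a_2B^{(2)},\qquad a_j=\langle F,G\rangle_j/\|F\|_j^2.\tag{A5}$$

*For $B\ne0$, the fraction $R^2(\eta_{B,G},M(F))$ is the mean of $\rho_1^2$ and $\rho_2^2$ with weights proportional to $\|B\|_j^2\|G\|_j^2/d_j$.*

*Proof*: Define the linear map $\Gamma B=E(F^q\langle G^q,B\rangle)$. For distinct $c,d,e,f$, put $\sigma_0=E(F^q_{cd}G^q_{cd})$ and $\sigma_1=E(F^q_{cd}G^q_{ce})$. Exchanging $c$ and $d$ shows that $E(F^q_{cd}G^q_{ef})=0$. Hence

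$$(\Gamma B)_{cd}=\sigma_0B_{cd}+\sigma_1\sum_{e\ne c,d}(B_{ce}-B_{de})=(\sigma_0-2\sigma_1)B_{cd}+m\sigma_1B^{(1)}_{cd}.$$

So $\Gamma$ acts as a scalar on each of the two spaces. Its trace on the $j$-th space is $E\langle F^q,G^q\rangle_j=\langle F,G\rangle_j$, which proves (A4).

Choose orthonormal bases of the two spaces as coefficient matrices. By (A4), after normalization they give orthonormal bases of the mean-zero parts of $M(F)$ and $M(G)$. The matrix of cross-products between these bases is diagonal, with entry $\rho_j$ repeated $d_j$ times. The remaining assertions follow. ∎

***Corollary***: *Admissible tapers $z,z^*$ give the same model if and only if $z^*(h)=\lambda z(h)+bh$ for some $\lambda,b$, where either $b=0$ or $z(h)+z(m-h)$ is constant.*

*Proof*: The models agree exactly when their gradient parts are proportional and their cyclic parts are proportional. The cyclic condition says that $z^*=\lambda z+bh$. By (A2), the gradient condition then says that $b=0$ or $z^{(1)}\propto z_0^{(1)}$. By (A1), the latter means that $u$ is constant. ∎

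## Appendix B: Equivalence with the PWO model and selection of the best order

***Theorem 2***: *Fix a design on which the PWO model is estimable, and let $z$ be any real taper. The following are equivalent.*

*(a) Model (1) is estimable, and its least-squares predictions of all orders equal those of the PWO model for every data vector.*

*(b) The taper satisfies (2).*

*If $z$ is admissible, they are also equivalent to:*

*(c) For every $\eta\in M(z)$, when the PWO model is fitted to the values of $\eta$ at the design points, each order with the largest prediction maximizes $\eta$.*

*Proof*: If $z=a+bh$, then (A2) gives $z^{(1)}=(a+bm/2)z_0^{(1)}$ and $z^{(2)}=az_0^{(2)}$. By (A3),

$$\eta_{B,z}=\eta_{C,z_0},\qquad C=(a+bm/2)B^{(1)}+aB^{(2)}.$$

Under (2) this is an invertible reparameterization, so (b) implies (a).

Under (a), the predictions fill both $M(z)$ and $M(z_0)$ as the data vary, so these spaces coincide. By (A3) and a dimension count, both parts of $z$ are nonzero. Theorem 1 gives $z^{(2)}=az_0^{(2)}$ with $a\ne0$. Hence $z-az_0$ is a multiple of $h$, and $z^{(1)}\ne0$ gives $2a+bm\neq0$. This proves (b).

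Clearly (a) implies (c). Now let $z$ be admissible and assume (c). The PWO coefficients fitted to $\eta_{B,z}$ are $C=\Lambda B$ for a linear map $\Lambda$. If $\Lambda B=0$, all orders have the largest prediction, so $\eta_{B,z}$ is constant and $B=0$. Thus $\Lambda$ is invertible.

Fix components $c\neq d$. Let $q$ be any order in which $c$ immediately precedes $d$, and obtain $q'$ by exchanging them. Consider the matrices $C$ with $C_{cd}=0$ and with $C_{ef}>0$ for every other pair in which $e$ precedes $f$ in $q$. For these, both $q$ and $q'$ maximize $\eta_{C,z_0}$. By (c), the linear form

$$\ell_q(B)=\eta_{B,z}(q)-\eta_{B,z}(q')$$

vanishes on a nonempty relatively open subset of the hyperplane $(\Lambda B)_{cd}=0$. It is therefore a multiple of $(\Lambda B)_{cd}$. Its coefficient of $B_{cd}$ is $2z(1)\ne0$ for every such $q$, so $\ell_q$ does not depend on $q$.

Place $c,d$ in the first two positions and a fixed third component $e$ in position $h+2$, where $1\le h\le m-2$. The coefficient of $B_{ce}$ in $\ell_q$ is then $z(h+1)-z(h)$. This difference is therefore constant, and $z=a+bh$. Admissibility gives $a=2z(1)-z(2)>0$ and $2a+bm=z(1)+z(m-1)>0$. ∎

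***Theorem 3***: *Let $z$ be admissible, let $\eta\in M(z)$, and let $\hat q$ maximize the projection of $\eta$ onto the PWO model. Then $\eta(\hat q)\ge E\eta$. If $z$ is not of the form (2), there is a nonempty open set of responses for which $\hat q$ is unique and does not maximize $\eta$.*

*Proof*: Take $\eta=\eta_{B,z}$. By (A2), the factors in (A5) are $a_j=\sum_h\omega_j(h)z(h)$, where

$$\omega_1(h)=\frac{(m-h)\,2h/m}{\|z_0\|_1^2},\qquad\omega_2(h)=\frac{(m-h)(1-2h/m)}{\|z_0\|_2^2}.$$

Each $\omega_j$ sums to one, and $\omega_2-\omega_1$ changes sign once, from positive to negative. Since $z$ is non-increasing, $a_2\ge a_1>0$.

Relabel the components so that $\hat q$ is the identity. With $C$ as in (A5),

$$\eta(\hat q)=a_2^{-1}\langle C,z\rangle+(a_1^{-1}-a_2^{-1})\langle C,z^{(1)}\rangle.$$

Moving component $c$ behind the next $k$ components cannot increase the PWO prediction, so $\sum_{d=c+1}^{c+k}C_{cd}\ge0$. As $z$ is non-increasing and non-negative, $\langle C,z\rangle$ is a non-negative combination of these sums.

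Likewise, moving the first $t$ components to the end shows that $\sum_{c\le t<d}C_{cd}\ge0$. By (A1),

$$\langle C,z^{(1)}\rangle=\frac1m\sum_t u(t)\sum_{c\le t<d}C_{cd}\ge0.$$

Hence $\eta(\hat q)\ge0=E\eta$.

If (2) fails, Theorem 2 provides a response and a maximizer $\hat q$ of its projection with $\eta(\hat q)<\max\eta$. Add $\varepsilon z_0^{\hat q}$ to $C$ for small $\varepsilon>0$. This makes $\hat q$ the unique maximizer. Since (A5) is invertible, the new $C$ corresponds to a nearby response, and both strict properties persist in a neighbourhood of it. ∎

## Appendix C: The exact worst case for the PWO model

Let $s_k(h)=1$ for $h\le k$ and $s_k(h)=0$ otherwise, where $1\le k\le m-1$. Every admissible $z^*$ equals $\sum_kw_ks_k$ with $w_k\ge0$. If $\rho_j(F,s_k)\ge\gamma>0$ for all $k$, then

$$\langle F,z^*\rangle_j\ge\gamma\|F\|_j\sum_kw_k\|s_k\|_j\ge\gamma\|F\|_j\|z^*\|_j.\tag{C1}$$

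Lower bounds therefore need only be checked on the steps $s_k$.

For $j=1$ there is a second reduction. By (A1), $r_{z^*}$ is a non-negative combination of the vectors $e_t$, $1\le t\le m/2$, whose first $t$ entries are $1$, last $t$ entries are $-1$, and other entries are zero. The argument of (C1) applies to these vectors too.

The row sums of $s_k$ are

$$r_k(i)=\min(k,m-i)-\min(k,i-1)=(k+1-i)_+-(k-m+i)_+.$$

With $|\cdot|$ also denoting the Euclidean norm of a vector, it follows that

$$|r_k(i)|\le\min(k,|m+1-2i|),\qquad |r_k|^2\le2\sum_{h\le k}h^2,\tag{C2}$$

with equality in the second bound when $2k\le m$. Put

$$T_k=\langle s_k,z_0\rangle_2,\qquad V_k=\|s_k\|_2^2,\qquad U=\|z_0\|_2^2=(m-1)(m-2)/6,$$

$$Q_k=\sum_{h\le k}(m-2h)=k(m-k-1),\qquad E_k=\sum_{h\le k}h(m-2h)/m.$$

From (3), (A2) and (C2),

$$T_k=Q_k-E_k,\qquad V_k=Q_k+E_k\qquad(2k\le m).\tag{C3}$$

If $2k\ge m-2$, let $l=m-1-k\le m/2$. By (A1), $z_0-s_k$ has the same row sums as $s_l$, where $s_0=0$. Hence $\|z_0-s_k\|_2^2=E_l$, while (A2) gives $\langle z_0-s_k,z_0\rangle_2=-E_l$. Thus

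$$T_k=U+E_l,\qquad V_k=U+3E_l\qquad(2k\ge m-2).\tag{C4}$$

***Theorem 4***: *For $m\ge3$, every admissible $z^*$ and $j=1,2$, we have $\rho_j(z_0,z^*)\ge\kappa_m^{1/2}$. Both are equalities for $z^*=s_1$, so (4) holds. For $m\ge5$, either equality forces $z^*\propto s_1$.*

*Proof*: For $m=3$, every admissible taper satisfies (2), and $\kappa_3=1$. For $m=4$, the values of $(\rho_1^2,\rho_2^2)$ at $s_1,s_2,s_3$ are $(0.9,0.9)$, $(0.98,0.9)$ and $(1,1)$. All these correlations are positive and $\kappa_4=0.9$, so (C1) applies. Now let $m\ge5$.

For $j=1$, the cosine between $r_{z_0}$ and $e_t$ is positive, with square

$$\frac{6t(m-t)^2}{m(m^2-1)}.$$

This equals $\kappa_m$ at $t=1$. The function $t(m-t)^2$ first increases and then decreases on $[1,m/2]$, and $m^3/8>(m-1)^2$ for $m\ge6$. For $m=5$ its values at $t=1,2$ are $16$ and $18$. Thus $t=1$ is the unique minimizer among the integers in $[1,m/2]$. Equality for $z^*$ requires $r_{z^*}\propto e_1$, hence $z^*(2)=0$ by (A1).

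For $j=2$, all $T_k$ are positive, and $\rho_2^2(z_0,s_k)=T_k^2/(UV_k)$. By (C3), this equals $\kappa_m$ at $k=1$. If $2k\ge m-2$, then (C4) gives

$$9T_k^2-8UV_k=(U-3E_l)^2\ge0,$$

so $\rho_2^2\ge8/9>\kappa_m$.

There remain the cases $k\ge2$ with $m\ge2k+3$. Here $\epsilon=E_k/Q_k$ is a mean of $1/m,\dots,k/m$ with decreasing positive weights. So $\epsilon\le(k+1)/(2m)<1/4$, and

$$T_k^2/V_k=Q_k(1-\epsilon)^2/(1+\epsilon).$$

For $k=2$ we have $\epsilon\le3/14$, and this expression exceeds $Q_2/2=m-3$. For $k\ge3$ we have $m\ge9$, and it exceeds $3(m-4)\cdot9/20>m-3$. Finally,

$$U\kappa_m=\frac{(m-1)^2(m-2)}{m(m+1)}<m-3.$$

Thus $\rho_2^2(z_0,s_k)>\kappa_m$ for all $k\ge2$, and (C1) completes the proof. ∎

## Appendix D: Minimax models

Throughout, $m\to\infty$ and error terms are uniform in $k$. Put $L=(7m/24)^{1/2}$ and $\theta=1-1/L$.

Both $Q_k+E_k$ and $E_k$ are non-decreasing for $k\le m/2$. At $k=\lfloor m/2\rfloor$ we have $Q_k=m^2/4+O(m)$ and $E_k=m^2/24+O(m)$. So (C3), (C4) and $V_k\le mk$ give

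$$V_k\le m\min(k,L^2)\{1+O(1/m)\},\qquad V_{\lfloor m/2\rfloor}=mL^2\{1+O(1/m)\}.\tag{D1}$$

For admissible $z$,

$$\langle z,s_k\rangle_2=mZ(k)-\sum_{h\le k}hz(h)-\langle z,s_k\rangle_1.\tag{D2}$$

The vectors $r_z$ and $r_k$ have no entries of opposite sign. Hence (C2) and monotonicity give

$$0\le\langle z,s_k\rangle_1\le\frac km\sum_i|r_z(i)|\le kZ(m-1)\le mZ(k),\qquad|\langle z,s_k\rangle_2|\le mZ(k).\tag{D3}$$

***Theorem 5***: *(i) Uniformly over admissible $z$, $R(M(z))\le2/L+O(1/m)$.*

*(ii) The taper $z(h)=\theta^{h-1}$ has $R(M(z))=2/L+O(1/m)$.*

*(iii) If admissible tapers with $\sum_hz(h)=1$ satisfy $R(M(z))\ge\{2-o(1)\}/L$, then*

$$\sum_h\{z(h)-\theta^{h-1}/L\}^2=o\Big(\sum_h(\theta^{h-1}/L)^2\Big).$$

*Proof*: (i) We may assume $R(M(z))\ge1/L$. Scale $z$ so that $Z(m-1)=1$, and write $r=r_z$. Then $r(1)=1=-r(m)$, and

$$x:=\rho_1^2(z,s_1)=2/|r|^2\ge1/L.$$

We use the familiar argument for the one-dimensional Sobolev inequality. Telescoping $r(i)|r(i)|$ and using (A1) gives

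$$2\le\sum_{i<m}u(i)\{|r(i)|+|r(i+1)|\}\le2|u||r|.$$

Thus $|u|^2\ge x/2$. Monotonicity gives $z(h)\le1/h$, so $\sum hz(h)^2\le1$. One of $h$ and $m-h$ is at least $m/2$, so also $\sum z(h)z(m-h)\le4/m$. Consequently $\sum z(h)^2\ge x/4-4/m$. Since $|r|^2\le2L\le m$,

$$\|z\|_2^2\ge m\sum z(h)^2-2\ge mx/4-6=(mx/4)\{1-O(1/L)\}.\tag{D4}$$

For $k=\lfloor m/2\rfloor$, (D1) and (D3) give

$$\rho_2^2(z,s_k)\le\frac{m}{L^2\|z\|_2^2}\{1+O(1/m)\}\le\frac4{xL^2}\{1+O(1/L)\}.\tag{D5}$$

By Theorem 1, $R(M(z))^2\le x\rho_2^2(z,s_k)\le(4/L^2)\{1+O(1/L)\}$, which proves (i).

(ii) By (i) and (C1), it suffices to show that $\rho_j(z,s_k)$ is positive, with square at least $(2/L)\{1-O(1/L)\}$, for all $j$ and $k$. Positivity will be evident from the bounds below. Using Bernoulli's inequality, we have

$$Z(k)=L(1-\theta^k)\ge\frac{Lk}{k+L-1},\qquad r(i)=L(\theta^{i-1}-\theta^{m-i}).\tag{D6}$$

*Cyclic part.* Truncation lowers the mean of a geometric distribution, so $\sum_{h\le k}hz(h)\le LZ(k)$. By (D3) and (D6),

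$$\langle z,s_k\rangle_1\le2kL^2/m\le4LZ(k).$$

Hence (D2) gives $\langle z,s_k\rangle_2\ge mZ(k)\{1-O(1/L)\}$. Also,

$$\|z\|_2^2\le m/(1-\theta^2)=(mL/2)\{1+O(1/L)\}.$$

With $v=\min(k,L^2)$, (D1) and (D6) yield

$$\rho_2^2(z,s_k)\ge\frac{2Lv}{(v+L-1)^2}\{1-O(1/L)\}.$$

The convex function $(v+L-1)^2/v$ is at most $(L+1)^2$ at both ends of $[1,L^2]$. This gives the required bound.

*Gradient part.* We have $|r|^2\le2L^2/(1-\theta^2)=L^3\{1+O(1/L)\}$ and

$$r^Tr_k=2\sum_{i\le k}(k+1-i)r(i)\ge2L\Big\{\sum_{h\le k}Z(h)-L^2\theta^{m-k}\Big\}.\tag{D7}$$

Suppose first that $k\le L^{3/2}$. Then $L^2\theta^{m-k}$ is exponentially small in $L$, whereas

$$\sum_{h\le k}Z(h)\ge\frac{Lk(k+1)}{2(k+L-1)}\ge1.$$

Using (C2), we obtain

$$\rho_1^2(z,s_k)\ge\frac{3Lk(k+1)}{(2k+1)(k+L-1)^2}\{1-O(1/L)\}.$$

The fraction equals $2/L$ at $k=1$. For $2\le k\le L^{3/2}$ and large $L$, convexity gives $(k+L-1)^2/k\le(L+1)^2/2$. The fraction is then at least $3L/(L+1)^2>2/L$.

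Suppose next that $k>L^{3/2}$. Now $\sum_{h\le k}Z(h)\ge L(k-L)$, so (D7) gives $r^Tr_k\ge2L^2k\{1-o(1)\}$. By (C2),

$$|r_k|^2\le\{1+o(1)\}\min(2k^3,m^3)/3\le\{1+o(1)\}\,2^{2/3}k^2m/3.$$

Hence

$$\rho_1^2(z,s_k)\ge\{1-o(1)\}\frac{12L}{2^{2/3}m}=\frac{7\cdot2^{-5/3}-o(1)}L.$$

Since $7\cdot2^{-5/3}>2.2$, this proves (ii).

(iii) The hypothesis gives $|r|^2=2/x\le L\{1+o(1)\}$. The first inequalities in (D4) and (D5) give $\sum z(h)^2\le\{1+o(1)\}/(2L)$. The positive entries of $r$ have squared norm $|r|^2/2$. Summation by parts and the Cauchy–Schwarz inequality therefore give

$$\sum_hu(h)\theta^{h-1}\ge1-\frac1L\sum_{i=2}^{m-1}r(i)\theta^{i-2}\ge1-\frac1L\Big\{\frac{|r|^2}{2(1-\theta^2)}\Big\}^{1/2}\ge\frac12-o(1).$$

Splitting at $h=m/2$ shows that $\sum z(m-h)\theta^{h-1}\le2L/m+\theta^{m/2-1}=o(1)$. So $\sum z(h)\theta^{h-1}\ge1/2-o(1)$. Since $\sum(\theta^{h-1}/L)^2\sim1/(2L)$, expanding the square proves (iii). ∎

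***Theorem 6***: *Let $W$ be any linear model containing the constants, with $\dim W\le1+Km(m-1)/2$. Then $R(W)\le\{4+o(1)\}K/\log m$, uniformly in $W$ and $K\ge1$. For $K=1$, the bound is attained asymptotically by an explicit model $M(F)$.*

*Proof*: The upper bound uses a trace-averaging argument of the kind familiar from the theory of Kolmogorov widths (see Pinkus 1985). Let $n=\lfloor m/\log m\rfloor$, $H_n=\sum_{k\le n}1/k$ and $\mu_k=1/(kH_n)$. Let $P_k$ project onto $\{\eta_{B,s_k}:B\text{ cyclic}\}$, a space of dimension $d_2$. Let $P$ project onto the mean-zero part of $W$. By the definition of $R(W)$, we have $\operatorname{trace}(PP_k)\ge d_2R(W)$ for each $k$. Therefore

$$d_2R(W)\le\operatorname{trace}\Big(P\sum_{k\le n}\mu_kP_k\Big)\le\frac{Km(m-1)}2\,\lambda_{\max}\Big(\sum_{k\le n}\mu_kP_k\Big).\tag{D8}$$

By (A4), the nonzero eigenvalues of $\sum\mu_kP_k$ are those of the $n\times n$ matrix with entries $\rho_2(s_k,s_l)\mu_l$. For $k,l\le n$, (C3) gives $V_k\ge mk\{1-o(1)\}$, and (D3) gives $|\langle s_k,s_l\rangle_2|\le m\min(k,l)$. The sum of absolute values in row $k$ is thus at most

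$$\frac{1+o(1)}{H_n}\Big(k^{-1/2}\sum_{l\le k}l^{-1/2}+k^{1/2}\sum_{l>k}l^{-3/2}\Big)\le\frac{4+o(1)}{\log m}.$$

This bounds $\lambda_{\max}$, and (D8) gives the first assertion.

For attainment, let $y(h)=\sqrt h-\sqrt{h-1}$. Then $\sum_{h\le k}y(h)=\sqrt k$ and $\sum_{h\le k}y(h)^2=\frac14\log k+O(1)$. We specify the two parts of $F$ separately.

Take $F^{(2)}=z^{(2)}$ with $z=y+24/\sqrt m$. By (D2) and (D3), $\langle y,s_k\rangle_2\ge m\sqrt k-2k\sqrt m$. For $2k\le m$ we have $T_k\ge Q_k/2$, and otherwise $T_k\ge U$. In both cases $T_k\ge km/12$ when $m\ge4$. Thus

$$\langle z,s_k\rangle_2\ge m\sqrt k\ge\sqrt m\,\|s_k\|_2,\qquad\|z\|_2^2\le m\sum z(h)^2=m\{\tfrac14\log m+O(1)\}.$$

By (C1), $\rho_2^2(F,z^*)\ge\{4-o(1)\}/\log m$ for all admissible $z^*$.

Take $F^{(1)}_{ij}=\{r(i)-r(j)\}/m$, where $r(i)=y(i)=-r(m+1-i)$ for $i\le m/2$, with middle entry zero if $m$ is odd. For every $t\le m/2$, the cosine between $r$ and $e_t$ is positive, with square

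$$\frac{(2\sqrt t)^2}{2t\,|r|^2}=\frac1{\sum_{i\le m/2}y(i)^2}=\frac{4-o(1)}{\log m}.$$

The second reduction in Appendix C gives the same lower bound for $\rho_1^2(F,z^*)$. Theorem 1 now yields $R(M(F))\ge\{4-o(1)\}/\log m$. ∎
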